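# The Hasebe–Ueda homomorphisms via a rank-one perturbation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hasebe and Ueda proved that two maps built from the free multiplicative law of large numbers turn free and Boolean additive convolution into the corresponding max-convolutions. We give a simpler proof, valid for all probability measures on $[0,\infty)$. The Boolean case follows from a one-line quantile computation. In the free case, the distribution function in question is the top of the spectrum of a rank-one perturbation, cut off at zero. The theorem then follows from an identity between three projections and a geometric series. Neither the $R$-transform nor subordination is used.

## 1. Introduction

Let $\mathcal P_+$ be the set of Borel probability measures on $[0,\infty)$, and write $F_\mu(t)=\mu([0,t])$. The symbols $\boxplus$, $\uplus$ and $\boxtimes$ denote free additive, Boolean additive and free multiplicative convolution. The free max-convolution [BAV] and the Boolean max-convolution [VV] are defined by
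$$
F_{\mu\vee_{\mathrm f}\nu}=\max\{F_\mu+F_\nu-1,\,0\},
\qquad
\frac1{F_{\mu\vee_{\mathrm b}\nu}}=\frac1{F_\mu}+\frac1{F_\nu}-1,
$$
with the convention $1/0=\infty$.

By results of Tucci [T] and Haagerup–Möller [HM], the image of $\mu^{\boxtimes n}$ under $x\mapsto x^{1/n}$ converges weakly to a measure $\Phi(\mu)\in\mathcal P_+$. Let $\pi$ be the standard Marchenko–Pastur law and $\pi^{-1}$ its image under $x\mapsto1/x$. Set
$$
\Theta(\mu)=\Phi(\pi^{-1}\boxtimes\mu),
\qquad
\Xi(\mu)=\Phi(\pi^{-1}\boxtimes\pi\boxtimes\mu).
$$

**Theorem** (Hasebe–Ueda [HU, Theorems 3.3 and 3.8]). *For all $\mu_1,\mu_2\in\mathcal P_+$,*

(a) $\ \Theta(\mu_1\boxplus\mu_2)=\Theta(\mu_1)\vee_{\mathrm f}\Theta(\mu_2)$,

(b) $\ \Xi(\mu_1\uplus\mu_2)=\Xi(\mu_1)\vee_{\mathrm b}\Xi(\mu_2)$.

### Previous work

Ueda [U] had earlier related additive and max-convolution powers of a single measure through $\Phi$. A finite free analogue of his free identity appears in [AFPU]. Arizmendi and Hasebe [AH, Theorem 5.4] identified $\Xi(\mu)$ as a scale mixture of a Pareto law, which is equivalent to the first formula of Lemma 1 below.

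The only earlier proof of the theorem that I know is the one in [HU]. It starts from standard facts about $\Phi$ and $\boxtimes$, listed as (Q1)–(Q3) in Section 2, and then uses:

1. the monotonicity and range of the $R$-transform $R_\mu$ on $(-\kappa_\mu,0)$, where $\kappa_\mu=\int x^{-1}\,d\mu(x)$;
2. the theorem $R_{\mu\boxplus\nu}=R_\mu+R_\nu$ of Voiculescu and Bercovici–Voiculescu, for unbounded measures and on the whole common real domain;
3. the inequality $\kappa_{\mu\boxplus\nu}\le\kappa_\mu$, proved by operator monotonicity, followed by a case distinction at $t=1/\kappa_{\mu\boxplus\nu}$;
4. for (b), the formula for the $R$-transform of $\pi\boxtimes\mu$ and a lemma showing that $\kappa_{\pi\boxtimes\mu}=\infty$.

### What is new

The proof below keeps (Q1)–(Q3) and uses none of items 1–4. In particular it does not quote item 2, which carries the substance of (a). It uses nothing about $\boxplus$ beyond its construction.

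The key is a spectral formula. If $X\ge0$ has law $\mu$ with respect to a unit vector $\xi$, and $P$ is the projection onto $\mathbb C\xi$, then
$$
F_{\Theta(\mu)}(t)=\max\bigl\{\sup\operatorname{spec}(P-X/t),\,0\bigr\}.
$$
On a free product of two Hilbert spaces, the copies of $P$ coming from the two factors add up to $1+P$. This identity produces the "$-1$" in the free max-convolution, and the cutoff at zero is already in the spectral formula. The only analytic tools needed for this are the Cauchy–Schwarz inequality and a geometric series.

Two ingredients have precedents. The eigenvalue equation of a rank-one perturbation is classical, and Benaych-Georges and Nadakuditi [BGN, §2.5] point out that it involves the same inverse function as the $R$-transform. The series in Section 4 is a vector version of the expansion in centred resolvents used by Haagerup [H] and Lehner [L]. No result of these three papers is assumed.

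Throughout we take $t>0$. This suffices because distribution functions are right-continuous.

## 2. Quantiles and the Boolean case

For $\mu\in\mathcal P_+$ and $z<0<s$, put
$$
\psi_\mu(z)=\int\frac{zx}{1-zx}\,d\mu(x),
\qquad
h_\mu(s)=1+\psi_\mu(-1/s)=\int\frac{s}{s+x}\,d\mu(x).
$$
Unless $\mu=\delta_0$, the function $h_\mu$ is an increasing homeomorphism from $(0,\infty)$ onto $(\mu(\{0\}),1)$. The $S$-transform is $S_\mu(w)=\frac{1+w}{w}\psi_\mu^{-1}(w)$. For $0<u<1$ define
$$
Q_\mu(u)=\frac1{S_\mu(u-1)}=\frac{1-u}{u}\,h_\mu^{-1}(u)\quad\text{if }u>\mu(\{0\}),
\qquad Q_\mu(u)=0\quad\text{otherwise}.
$$
Thus, for all $s>0$ and $0<u<1$,
$$
\frac{u}{1-u}\,Q_\mu(u)\le s\iff h_\mu(s)\ge u. \tag{1}
$$
(Both sides are true when $u\le\mu(\{0\})$.)

In this notation the standard facts read as follows.

**(Q1)** $Q_\mu$ is the quantile function of $\Phi(\mu)$, that is, $F_{\Phi(\mu)}(t)\ge u\iff Q_\mu(u)\le t$.

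This is [HM, Theorem 2]. For non-Dirac $\mu$, that theorem gives $\Phi(\mu)(\{0\})=\mu(\{0\})$ and $F_{\Phi(\mu)}(Q_\mu(u))=u$ on $(\mu(\{0\}),1)$, where $Q_\mu$ is continuous. For $\mu=\delta_c$ it gives $\Phi(\mu)=\delta_c$, and here $Q_\mu\equiv c$.

**(Q2)** $Q_{\mu\boxtimes\nu}=Q_\mu Q_\nu$.

This is the rule $S_{\mu\boxtimes\nu}=S_\mu S_\nu$ [BV, Corollary 6.6], together with $(\mu\boxtimes\nu)(\{0\})=\max\{\mu(\{0\}),\nu(\{0\})\}$ [B, Theorem 4.1].

**(Q3)** $Q_\pi(u)=u$ and $Q_{\pi^{-1}}(u)=1/(1-u)$.

These are the formulas $S_\pi(w)=1/(1+w)$ and $S_{\pi^{-1}}(w)=1/S_\pi(-1-w)=-w$ [HS, Proposition 3.13].

**Lemma 1.** *For $\mu\in\mathcal P_+$, $t>0$ and $0<u<1$,*
$$
F_{\Xi(\mu)}(t)=h_\mu(t),
\qquad\text{and}\qquad
F_{\Theta(\mu)}(t)\ge u\iff h_\mu(ut)\ge u .
$$

*Proof.* By (Q1)–(Q3) and (1),
$$
\begin{aligned}
F_{\Xi(\mu)}(t)\ge u&\iff \tfrac{u}{1-u}\,Q_\mu(u)\le t\iff h_\mu(t)\ge u,\\
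F_{\Theta(\mu)}(t)\ge u&\iff \tfrac{1}{1-u}\,Q_\mu(u)\le t\iff h_\mu(ut)\ge u. \qquad\blacksquare
\end{aligned}
$$

**Proof of (b).** Boolean convolution is defined by adding the functions $\eta_\mu=\psi_\mu/(1+\psi_\mu)$ [SW]. By Lemma 1,
$$
\frac1{F_{\Xi(\mu)}(t)}-1=-\eta_\mu(-1/t).
$$
So the left side is additive under $\uplus$, which is (b). $\blacksquare$

## 3. The spectral formula

For a possibly unbounded self-adjoint operator $A$ and a real number $u$, we write $A\le u$ if $\langle Af,f\rangle\le u\|f\|^2$ for all $f\in\operatorname{dom}A$.

**Lemma 2.** *Let $X\ge0$ be a self-adjoint operator with spectral measure $\mu$ at a unit vector $\xi$, and let $P$ be the orthogonal projection onto $\mathbb C\xi$. Put $A=P-X/t$ and $a=F_{\Theta(\mu)}(t)$.*

(i) *The number $a$ is the least $u\ge0$ such that $A\le u$.*

(ii) *If $a>0$, then $A$ has an eigenvector $\xi+v$ with eigenvalue $a$, where $v\perp\xi$ and $\|v\|^2\le(1-a)/a$.*

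*Proof.* For $u>0$ put
$$
f_u=(u+X/t)^{-1}\xi,\qquad g(u)=\langle f_u,\xi\rangle=h_\mu(ut)/u .
$$
The function $g$ is continuous and strictly decreasing, and $g(1)\le1$. For $0<u<1$, Lemma 1 says that $g(u)\ge1\iff u\le a$. Hence $g(u)\le1\iff u\ge a$ for all $u>0$, and $g(a)=1$ if $a>0$.

The Cauchy–Schwarz inequality for the form $\langle(u+X/t)\,\cdot\,,\cdot\,\rangle$, applied to $f\in\operatorname{dom}X$ and $f_u$, gives
$$
\langle Pf,f\rangle=|\langle f,\xi\rangle|^2\le g(u)\,\langle(u+X/t)f,f\rangle,
$$
with equality at $f=f_u$. So for $u>0$ we have $A\le u\iff g(u)\le1\iff u\ge a$. This proves (i).

If $a>0$, then $\langle f_a,\xi\rangle=1$, so $f_a=\xi+v$ with $v\perp\xi$. Moreover $Af_a=\xi-(X/t)f_a=af_a$, and
$$
a(1+\|v\|^2)=\langle Af_a,f_a\rangle\le\langle Pf_a,f_a\rangle=1 .
$$
This proves (ii). $\blacksquare$

## 4. The free case

### The construction of $\boxplus$

We recall the standard construction; see [VDN], and [BV] for unbounded supports. For $i=1,2$, let $H_i=L^2(\mu_i)$, let $\xi_i$ be the constant function $1$, and let $X_i$ be multiplication by $x$. Put $H_i^\circ=H_i\ominus\mathbb C\xi_i$. The free product Hilbert space is
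$$
H=\mathbb C\xi\ \oplus\ \bigoplus_{n\ge1}\ \bigoplus_{i_1\ne i_2,\ \dots,\ i_{n-1}\ne i_n}H_{i_1}^\circ\otimes\cdots\otimes H_{i_n}^\circ .
$$
We write elementary tensors as words, with $\xi$ as the empty word.

Let $K_i\subset H$ be the closed span of the words that do not begin with a letter from $H_i^\circ$, including the empty word. Identify $H_i\otimes K_i$ with $H$ by
$$
\xi_i\otimes k=k,\qquad v\otimes k=vk\quad(v\in H_i^\circ).
$$
A self-adjoint operator $T$ on $H_i$ then acts on $H$ as $\lambda_i(T)=T\otimes1$, which is a direct sum of copies of $T$.

The operators $\lambda_1(X_1)$ and $\lambda_2(X_2)$ are free, have laws $\mu_1$ and $\mu_2$, and are affiliated with the finite von Neumann algebra $L^\infty(\mu_1)*L^\infty(\mu_2)$. Their sum, defined on the intersection $D$ of their domains, therefore has a self-adjoint closure $Z\ge0$. By definition, $\mu_1\boxplus\mu_2$ is the spectral measure of $Z$ at $\xi$.

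### Proof of (a)

Let $P_i$ and $P$ be the projections onto $\mathbb C\xi_i\subset H_i$ and $\mathbb C\xi\subset H$. Then $\lambda_i(P_i)$ is the projection onto $K_i$. The empty word lies in both $K_1$ and $K_2$. Every other word lies in one of them and is orthogonal to the other. Hence
$$
\lambda_1(P_1)+\lambda_2(P_2)=1+P .
$$
With $A_i=P_i-X_i/t$, this gives
$$
\boxed{\,P-Z/t=\lambda_1(A_1)+\lambda_2(A_2)-1\,}\qquad\text{on }D. \tag{2}
$$
Put $a_i=F_{\Theta(\mu_i)}(t)$ and $c=F_{\Theta(\mu_1\boxplus\mu_2)}(t)$. We must show that $c=\max\{a_1+a_2-1,0\}$.

*Upper bound.* Lemma 2(i) gives $A_i\le a_i$, so $\lambda_i(A_i)\le a_i$. By (2), the inequality $P-Z/t\le a_1+a_2-1$ holds on $D$, and by closure it holds on $\operatorname{dom}Z$. Lemma 2(i), applied to $Z$, now gives $c\le\max\{a_1+a_2-1,0\}$.

*Lower bound.* Since $c\ge0$, we may assume that $a_1+a_2>1$. Then both $a_i$ are positive, so Lemma 2(ii) provides eigenvectors $\xi_i+v_i$ of $A_i$ with
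$$
\|v_1\|^2\|v_2\|^2\le\frac{(1-a_1)(1-a_2)}{a_1a_2}<1 .
$$
The norm of a word is the product of the norms of its letters. Therefore the series
$$
k_1=\xi+v_2+v_2v_1+v_2v_1v_2+\cdots\in K_1,
\qquad
k_2=\xi+v_1+v_1v_2+v_1v_2v_1+\cdots\in K_2
$$
converge geometrically. The vector $\zeta=k_1+k_2-\xi$ is nonzero, since $\langle\zeta,\xi\rangle=1$, and it factors in two ways:
$$
\zeta=(\xi_1+v_1)\otimes k_1=(\xi_2+v_2)\otimes k_2 .
$$
So $\zeta\in D$ and $\lambda_i(A_i)\zeta=a_i\zeta$ for $i=1,2$. By (2), $a_1+a_2-1$ is an eigenvalue of $P-Z/t$. Since $P-Z/t\le c$ by Lemma 2(i), we get $c\ge a_1+a_2-1$. $\blacksquare$

This completes the proof of the theorem. No assumption on supports, moments or atoms was made.

## 5. Two remarks

**The main inputs of the earlier proof are now corollaries.** Let $G_\mu(z)=\int(z-x)^{-1}d\mu(x)$ for $z<0$, and let $R_\mu(w)=wG_\mu^{-1}(w)-1$, as in [HU]. In the proof of Lemma 2 we have $g(0+)=t\kappa_\mu$, so $a>0$ exactly when $t\kappa_\mu>1$. In that case $g(a)=1$ reads $G_\mu(-at)=-1/t$, that is,
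$$
F_{\Theta(\mu)}(t)=1+R_\mu(-1/t).
$$
This recovers [HU, Proposition 3.1]. Part (a) then yields both $\kappa_{\mu\boxplus\nu}\le\min\{\kappa_\mu,\kappa_\nu\}$ and $R_{\mu\boxplus\nu}=R_\mu+R_\nu$ on all of $(-\kappa_{\mu\boxplus\nu},0)$.

**The classical companion.** With $C_\mu(z)=\log\int e^{zx}d\mu(x)$ for $z\le0$, Hasebe and Ueda also define a map $\Omega$ by
$$
\log F_{\Omega(\mu)}(t)=\int_0^\infty C_\mu(-y/t)\,e^{-y}\,dy .
$$
Since $C_\mu$ is convex and nonpositive, Jensen's inequality places the integral between $C_\mu(-1/t)$ and $0$. It is therefore finite and tends to $0$ as $t\to\infty$. It is nondecreasing in $t$, and right-continuous by monotone convergence, so $\Omega(\mu)\in\mathcal P_+$ is well defined. As in [HU], the identity $C_{\mu*\nu}=C_\mu+C_\nu$ gives $F_{\Omega(\mu*\nu)}=F_{\Omega(\mu)}F_{\Omega(\nu)}$. This is their classical homomorphism.
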